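# Singular limit of a chemotaxis model with phenotype switching beyond the blowup time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fast switching limit of a two-phenotype chemotaxis model is identified for all times and all masses, for radial solutions in a disc. The phenotype secreting the signal may be static or diffusing. The limit solves the parabolic-parabolic Keller–Segel system and carries a growing Dirac mass after the blowup time. The main step is to show that this system has exactly one radial continuation whose atom is, at each time, either absent or of at least half the critical mass. When both phenotypes diffuse, the maximal density after the blowup time is shown to be comparable to the switching rate, as observed numerically by Painter and Winkler.

## 1. Introduction

Let $\Omega=B_R(0)\subset\mathbb R^2$. We study the limit $\gamma\to\infty$ in
$$
\begin{aligned}
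\partial_tu_\gamma&=\operatorname{div}(D_u\nabla u_\gamma-u_\gamma\nabla w_\gamma)+\gamma(\theta v_\gamma-u_\gamma),\\
\partial_tv_\gamma&=D_v\Delta v_\gamma+\gamma(u_\gamma-\theta v_\gamma),\\
\partial_tw_\gamma&=D\Delta w_\gamma-\alpha w_\gamma+v_\gamma,
\end{aligned}\tag{1.1}
$$
with no-flux boundary conditions, where $D_u,D,\alpha,\theta>0$ and $D_v\ge0$. In this model [16, 18], cells alternate between a state in which they follow the signal $w_\gamma$ and a state in which they secrete it. The initial data $u_0,v_0,w_0\in C^2(\overline\Omega)$ are non-negative and radial, $w_0$ satisfies the boundary condition, and $M:=\|u_0+v_0\|_1>0$.

Formally, $n_\gamma:=u_\gamma+v_\gamma$ and $w_\gamma$ approach the solution to the Keller–Segel system
$$
\partial_tn=\frac{D_u\theta+D_v}{1+\theta}\Delta n-\frac{\theta}{1+\theta}\operatorname{div}(n\nabla w),\qquad
\partial_tw=D\Delta w-\alpha w+\frac n{1+\theta},\tag{1.2}
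$$
with no-flux boundary conditions and initial data $(u_0+v_0,w_0)$. This problem has a unique classical solution on a maximal interval $[0,T_{bu})$, and $n$ is unbounded if $T_{bu}<\infty$ [10]. Finite time blowup does occur [9]. The critical mass for radial solutions is
$$M_c:=8\pi D(1+\theta)(D_u\theta+D_v)/\theta .$$

Painter and Winkler [18] obtain a conditional convergence result when $D_v>0$. Laurençot and Stinner [14] prove convergence for $D_v=0$ in general planar domains, for short times or subcritical mass. Related limits are treated in [5]. For $t>T_{bu}$, the results of [14, 18] say only that the densities are not bounded uniformly in $\gamma$. Yet the solutions to (1.1) are global, and the radial simulations in [18] show an aggregate of height proportional to $\gamma$. Our aim is to determine the limit in this regime.

This requires a well-posed continuation of (1.2). For parabolic-elliptic systems, measure-valued continuations are studied in [2, 7, 8, 15], and in general they depend on the regularization. For the parabolic-parabolic system, Winkler [21] constructs global generalized radial solutions. We know of no uniqueness result past blowup in that case. We use the following notion.

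**Definition 1.1.** A *measure solution* to (1.2) is a pair $(n,w)$ such that:

1. $n$ is a weakly-$*$ continuous map from $[0,\infty)$ to the non-negative radial measures on $\overline\Omega$ with mass $M$;
2. $w$ is given by the variation of constants formula for the second equation;
3. $(n,w)$ is smooth and solves (1.2) with its boundary conditions for $x\ne0$ and $t>0$;
4. $(n,w)$ equals the classical solution on some initial time interval.

It is *admissible* if $n(t)(\{0\})\notin(0,M_c/2)$ for all $t\ge0$.

**Theorem 1.2.** *There is exactly one admissible measure solution. It equals the classical solution on $[0,T_{bu})$. If $T_{bu}<\infty$, then $t\mapsto n(t)(\{0\})$ is continuous, strictly increasing and at least $M_c$ on $[T_{bu},\infty)$, and it converges exponentially to $M$.*

**Theorem 1.3.** *Let $D_v\ge0$ and $M>0$, and let $(n,w)$ be the admissible measure solution. For all $T>0$, $\psi\in C(\overline\Omega)$ and $p\in[1,2)$,*
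$$
\lim_{\gamma\to\infty}\sup_{t\in[0,T]}\Big\{\Big|\int\psi\,\mathrm d(n_\gamma-n)(t)\Big|+\|(w_\gamma-w)(t)\|_{W^1_p}\Big\}=0.\tag{1.3}
$$
*Moreover, $u_\gamma(t)\overset*\rightharpoonup\theta n(t)/(1+\theta)$ and $v_\gamma(t)\overset*\rightharpoonup n(t)/(1+\theta)$ for every $t>0$.*

In particular, the $L_p$-norms of both phenotypes tend to infinity for every $p>1$ and every $t\ge T_{bu}$. When both phenotypes diffuse, we also find the size of the aggregate.

**Theorem 1.4.** *Let $D_v>0$ and $t_1>T_{bu}$. There are $C,\gamma_1>0$ such that, for all $\gamma\ge\gamma_1$ and all $t\ge t_1$,*
$$
\int_{\{|x|^2\le C/\gamma\}}n_\gamma(t)\,\mathrm dx>M_c\qquad\text{and}\qquad\frac\gamma C\le\|n_\gamma(t)\|_\infty\le C\gamma .
$$

Radial symmetry is essential to our proofs, and the non-radial case is not treated.

The first difficulty is to show that the Dirac mass present at time $T_{bu}$, which is known to be at least $M_c$ [17], never dissolves. The comparison principle and the virial identity of the parabolic-elliptic theory are lost. In fact, a Dirac mass of any size can spread out if the signal is initially absent and reacts slowly enough [3]. At the critical mass one must also exclude an analogue of the reverse bubbling of the harmonic map flow [1, 19]. We do this with a weighted second moment whose time derivative is essentially quadratic in the deviation from the steady states (Lemma 4.6).

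The second difficulty, raised in [14], is that no Liapunov functional is known for (1.1) when $D_v>0$. This is why we prove uniqueness with the threshold $M_c/2$: atoms below it can be excluded by barriers alone. We work with cumulated masses as in [4, 11], and with rescaled limits in the spirit of [6].

Section 2 recalls well-posedness and introduces radial variables. Section 3 gives convergence along subsequences. Section 4 proves that collapse is irreversible, and Section 5 provides the estimates which make the limits admissible. The theorems are proved in Sections 6 and 7. Two appendices contain a heat estimate and the uniqueness argument. Standard parabolic estimates and Harnack's inequality are taken from [12].

## 2. Well-posedness and radial variables

Set $d:=(D_u\theta+D_v)/(1+\theta)$. We multiply $t$ by $d$, divide $\gamma$ by $d$, and multiply $u_\gamma,v_\gamma,n_\gamma,w_\gamma$ respectively by
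$$\frac{8\pi(1+\theta)}{\theta M_c},\qquad\frac{8\pi(1+\theta)}{M_c},\qquad\frac{8\pi}{M_c},\qquad\frac\theta{D_u\theta+D_v}.$$
Keeping the same letters, we have $n_\gamma=(\theta u_\gamma+v_\gamma)/(1+\theta)$ and
$$
\begin{aligned}
\partial_tu_\gamma&=d_1\Delta u_\gamma-\chi\operatorname{div}(u_\gamma\nabla w_\gamma)+\gamma(v_\gamma-u_\gamma),\\
\partial_tv_\gamma&=d_2\Delta v_\gamma+\gamma\theta(u_\gamma-v_\gamma),\qquad
\tau\partial_tw_\gamma=\Delta w_\gamma-aw_\gamma+v_\gamma .
\end{aligned}\tag{2.1}
$$
Here $d_1=D_u/d$, $d_2=D_v/d$, $\tau=d/D$, $a=\alpha/D$, and $\theta d_1+d_2=\theta\chi=1+\theta$. The limit system becomes
$$\partial_tn=\operatorname{div}(\nabla n-n\nabla w),\qquad\tau\partial_tw=\Delta w-aw+n,\tag{2.2}$$
with critical mass $8\pi$. The letters $c$ and $C$ denote positive constants independent of $\gamma\ge1$.

**Proposition 2.1.** *System (2.1) has a unique global non-negative solution. It is radial and conserves $\|n_\gamma\|_1$. If $d_2=0$, it is a strong solution and*
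$$\sup_{t\ge0}\int_\Omega\Big(n_\gamma\ln n_\gamma-n_\gamma w_\gamma+\frac12|\nabla w_\gamma|^2\Big)\mathrm dx\le C.\tag{2.3}$$
*If $d_2>0$, it is smooth for $t>0$ and*
$$\sup_{t\ge0}\big\{\|u_\gamma\|_\infty+\|v_\gamma\|_\infty+\|\nabla w_\gamma\|_\infty^2\big\}\le C\gamma.\tag{2.4}$$

*Proof.* For $d_2=0$, global well-posedness is proved in [13], along with the monotonicity of
$$\int_\Omega\Big(\frac{\theta u_\gamma\ln u_\gamma+v_\gamma\ln v_\gamma}{1+\theta}-n_\gamma w_\gamma+\frac{|\nabla w_\gamma|^2+aw_\gamma^2}2+\frac{\tau|\partial_tw_\gamma|^2}{2\gamma(1+\theta)}\Big)\mathrm dx;$$
see [14, Propositions 2.1 and 4.3]. Convexity gives (2.3).

For $d_2>0$, local well-posedness is classical, so it suffices to prove (2.4). Duhamel's formula and the mass bound give $\|v_\gamma\|_4\le C\gamma^{3/4}$, and then
$$\|\nabla w_\gamma\|_\infty\le C+C\int_0^\infty\min\{T^{-3/2},\gamma^{3/4}T^{-3/4}\}\,\mathrm dT\le C\sqrt\gamma .$$
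Let $N$ be the supremum of $u_\gamma$ on a compact time interval. Duhamel's formula for $d_1\Delta-\gamma$ and the bound $\|u_\gamma\|_4\le CN^{3/4}$ give $N\le C\gamma+C\gamma^{1/4}N^{3/4}$. Hence $N\le C\gamma$. Finally, $v_\gamma\le\max\{N,\|v_0\|_\infty\}$. ∎

We view radial functions as functions of $(s,t)$ with $s=|x|^2$, and write their derivatives as subscripts. The *mass function* of a radial measure $\sigma$ is $\sigma(\overline B_{\sqrt s})/8\pi$. Let $U,V,q_\gamma$ be the mass functions of $u_\gamma,v_\gamma,n_\gamma$, and set
$$\omega_\gamma:=-\tfrac12s\,\partial_sw_\gamma,\qquad[f](x):=f(|x|^2)\,x/|x|^2 .$$
Then $\nabla w_\gamma=-4[\omega_\gamma]$ and $v_\gamma=4\operatorname{div}[V]$, so that
$$
\begin{aligned}
\mathcal N_1(U,V)&:=U_t-4d_1sU_{ss}-8\chi\omega_\gamma U_s-\gamma(V-U)=0,\\
\mathcal N_2(U,V)&:=V_t-4d_2sV_{ss}-\gamma\theta(U-V)=0,\\
\tau\partial_t[\omega_\gamma]+a[\omega_\gamma]&=\Delta[\omega_\gamma-V].
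\end{aligned}\tag{2.5}
$$
Away from the origin, $\Delta[f]=[4sf_{ss}]$. Lemma A.1 and the mass bound give
$$\int_{s/4}^s\omega_\gamma(s',t)^4\,\mathrm ds'\le Cs,\qquad0<s\le R^2,\ t\ge0.\tag{2.6}$$

For a measure solution, let $q$ be the mass function of $n$, and set $\omega:=-sw_s/2$ and $m(t):=q(0^+,t)$. The critical mass is now $1$, and admissibility means $m\notin(0,1/2)$. We have
$$q_t=4sq_{ss}+8\omega q_s\quad(s>0),\qquad\tau\partial_t[\omega]+a[\omega]=\Delta[\omega-q],\tag{2.7}$$
where the second equation holds in distributions across the origin. At $s=R^2$ we have $q=M/M_c$ and $\omega=0$.

The rescaling $(q,\omega)(\lambda s,t_0+\lambda t)$ preserves (2.7), with $a$ replaced by $\lambda a$. It also preserves the bound on $q$ and the estimate (2.6), which holds for $\omega$ too. On a rescaled dyadic box, the $L_4$-theory bounds first $q$ and then $\omega$ in $W^{2,1}_4$. Schauder estimates then give, for any fixed $t_*>0$,
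$$|(s\partial_s)^i(s\partial_t)^l(q,\omega)|\le C_{i,l},\qquad0<s\le R^2,\ t\ge t_*/2.\tag{2.8}$$

An *entire solution* is a solution to (2.7) with $a=0$ on $(0,\infty)\times\mathbb R$, with $q\ge0$ and $q_s\ge0$, which satisfies (2.8) everywhere. Rescalings of a measure solution with $\lambda\to0$ and $t_0\ge t_*$ subconverge smoothly to entire solutions.

## 3. Convergence

**Proposition 3.1.** *Every sequence $\gamma\to\infty$ has a subsequence along which the convergences of Theorem 1.3 hold for some measure solution $(n,w)$. Along it, $U\to q$ and $V\to q$ locally uniformly in $(0,R^2]\times(0,\infty)$.*

*Proof.* The functions $U^o:=U(R^2,t)-U$ and $V^o:=V(R^2,t)-V$ solve the first two equations in (2.5) and vanish at $s=R^2$. Test these equations with $\theta\zeta^2U^o$ and $\zeta^2V^o$, where the cutoff $\zeta(s)$ vanishes near $0$. The switching terms add up to $-\gamma\theta\int\zeta^2(U^o-V^o)^2\le0$. With (2.6), this bounds $\zeta U_s$ in $L_2$ on finite time intervals.

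Since
$$\partial_tq_\gamma=\frac{4s}{1+\theta}(\theta d_1U+d_2V)_{ss}+8\omega_\gamma U_s,\tag{3.1}$$
the functions $t\mapsto\int\psi n_\gamma$ are equicontinuous when $\psi$ is radial and $\psi_s\in C_c^\infty(0,R^2)$. Such $\psi$ are dense in $C([0,R^2])$. A subsequence of $n_\gamma$ therefore converges as in (1.3) to some $n$.

Next, $\partial_tv_\gamma-d_2\Delta v_\gamma=\gamma(1+\theta)(n_\gamma-v_\gamma)$. Testing with smooth Neumann functions shows that $v_\gamma(t)$, and hence $u_\gamma(t)$, converges weakly-$*$ to $n(t)$, locally uniformly in $t>0$. The heat semigroup maps measures compactly into $W^1_p$, with a norm $O(T^{1/p-3/2})$ which is integrable near $0$ for $p<2$. Duhamel's formula then gives the convergence of $w_\gamma$.

By (2.6), $\omega_\gamma\to\omega$ in $L_2$ away from $s=0$, while $U_s\rightharpoonup q_s$ there. We pass to the limit in (3.1) and obtain (2.7) with its boundary conditions. The argument for (2.8) shows that $(q,\omega)$ is smooth. The monotonicity of $U$ and $V$ in $s$ gives their locally uniform convergence.

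It remains to check item 4 of Definition 1.1. The Gagliardo–Nirenberg inequality and Duhamel's formula give
$$\frac{\mathrm d}{\mathrm dt}\big(\theta\|u_\gamma\|_2^2+\|v_\gamma\|_2^2\big)+\theta d_1\|\nabla u_\gamma\|_2^2\le C\big(1+\|\nabla w_\gamma\|_4^4\big)\|u_\gamma\|_2^2$$
and $\|\nabla w_\gamma(t)\|_4\le C(1+\sup_{[0,t]}\|v_\gamma\|_2)$. These yield bounds on a time interval independent of $\gamma$. On it, $(n,w)$ solves (2.2) weakly in all of $\Omega$, with
$$n\in L_\infty(L_2)\cap L_2(W^1_2)\cap W^1_2((W^1_2)'),\qquad w\in L_\infty(W^1_2)\cap L_2(W^2_2)\cap W^1_2(L_2).$$
There is at most one non-negative solution in this class [14, Proposition C.2], so it is the classical one. ∎

## 4. Irreversibility of collapse

In this section, $(q,\omega)$ is either a measure solution, considered for $t\ge t_*$, or an entire solution. In the second case, $R$ is any fixed radius. Constants may depend on $R$, $t_*$ and the bounds (2.8). The function $m=\inf_sq(s,\cdot)$ is upper semicontinuous.

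**Proposition 4.1.** *Assume that $m\notin(0,1/2)$ at all times, and let $t_0<t_1$.*

*(a) The set $\{m=0\}$ is open, and the solution is smooth across the origin on it. If $m(t_0)=0$, and $m<1$ and $q(R^2,\cdot)>0$ on $[t_0,t_1]$, then $m=0$ on $[t_0,t_1]$.*

*(b) If $m(t_0)\ge1$ and $q(R^2,\cdot)>1$ on $[t_0,t_1]$, then $m(t_1)\ge1$.*

We use the notation
$$y:=sq_s,\quad P:=1-q,\quad\xi:=y-qP,\quad\beta:=8(q-\omega),\quad h:=\beta_s,\quad z:=2\int_s^{R^2}\omega\,\frac{\mathrm ds'}{s'} .$$
Thus $z$ is the signal normalized to vanish at $s=R^2$, and $\beta$ measures its lag behind the cells. Both $\xi$ and $\beta$ vanish for the steady states $q=\omega=s/(s+\ell)$. With $n=4\operatorname{div}[q]$, system (2.7) gives
$$q_t=4\xi_s-\beta q_s,\qquad\tau z_t=\Delta z+n-g,\qquad|z|+|g|\le C\ln(2R^2/s),\tag{4.1}$$
where $g:=az+h(R^2,t)$. For $s>0$, the second equation reads $\tau z_t=h-g$.

### 4.1. The lag of the signal

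Interior estimates for the heat equation give the following Liouville property.

**(L)** If $\tau\partial_tG=\Delta G$ in distributions on $\mathbb R^2\times(-\infty,0)$, and the integral of $|G|$ over $B_N\times(-N^2,0)$ is $o(N^4)$ as $N\to\infty$, then $G=0$.

**Lemma 4.2.** *If an entire solution satisfies $y(1,0)=0$, then $q$ and $\omega$ equal the same constant for $t\le0$. Consequently, for each $\eta>0$ there are $\delta,C_\eta>0$ such that*
$$|q-\omega|\le\eta+C_\eta y\qquad\text{for }s\le\delta.\tag{4.2}$$

*Proof.* The function $q_s\ge0$ solves a linear parabolic equation, so it vanishes for $t\le0$ by the strong maximum principle. Then $q$ is constant, and (L) applies to $[\omega-q]$. By rescaling and compactness, there is thus $\delta$ such that $s\le\delta$ and $y\le\delta$ imply $|q-\omega|\le\eta$. Where $y>\delta$, (4.2) follows from (2.8). ∎

We record two elementary facts. Interpolation with (2.8) gives, for $s\le R^2/2$,
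$$y+|sy_s|\le C\big(q(2s,t)-q(s/2,t)\big)^{1/2}.\tag{4.3}$$
Also, for $A>0$ and $\phi:=-e^{-2Aq}$,
$$\omega\ge\mu-Ay\quad\Longrightarrow\quad\phi_t\ge4s\phi_{ss}+8\mu\phi_s.\tag{4.4}$$

**Lemma 4.3.** *There is $\varepsilon_0>0$ with the following property. Let $\lambda\le\varepsilon_0$, and assume that $m=0$ and $q(\lambda,\cdot)\le\varepsilon_0$ on $[t_0,t_0+\lambda]$. After rescaling to $\lambda=1$ and $t_0=0$, the functions $n$ and $\nabla z$ are smooth in $B_{1/4}\times[3/4,1]$, with uniform bounds on all derivatives.*

*Proof.* By (4.2) and (4.3), $|\omega|\le1/16$ for $s\le1/2$ if $\varepsilon_0$ is small. Hence $q_t\le4sq_{ss}+q_s/2$. The function $(s/t)^{3/4}$ is a supersolution on $\{0<s<t/2\}$, and $q\to0$ uniformly as $s\to0$ by Dini's theorem. Thus $q\le(s/t)^{3/4}$ in this region.

For $t\ge1/2$, interior estimates now give $n\le C|x|^{-1/2}$ and $|\nabla n|+|n\nabla z|\le C|x|^{-3/2}$. The identity $4\partial_t[q]=\nabla n-n\nabla z$ therefore holds in distributions across the origin. Its divergence is the equation for $n$. Since $n\in L_\infty(L_3)$, the gradient $\nabla z$ is locally bounded, and a bootstrap argument concludes. ∎

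### 4.2. The energy

Define
$$E:=y\ln y-\xi+\frac{\beta^2}{64},\qquad\mathcal F:=\int_0^{R^2}E\,\frac{\mathrm ds}s,\qquad\mathcal D:=1+\int_0^{R^2}(q_t^2+h^2)\,\mathrm ds.$$
The inequality $y\ln y-y+x\ge y\ln x$, used with $x=qP/2$, shows that
$$q(s_0)\le1-\eta\quad\Longrightarrow\quad\mathcal F\ge\frac\eta2\int_0^{s_0}q\,\frac{\mathrm ds}s-C(s_0).\tag{4.5}$$
Indeed, $y\,\mathrm ds/s=\mathrm dq$, and $\ln(q(1-q))$ is integrable on $(0,1)$. The equations are not used in (4.5).

**Lemma 4.4.** *On an open time interval where $m=0$ and $q(R^2,\cdot)>0$,*
$$\mathcal F'\le C-c\mathcal D,\tag{4.6}$$
$$\xi^2+\beta^2\le Cs\mathcal D,\qquad\int_0^{R^2}\frac{\xi^2+\beta^2}{s^2}\,\mathrm ds\le C\mathcal D,\tag{4.7}$$
$$\Big|\int_0^\lambda E\,\frac{\mathrm ds}s\Big|\le C\ln(2+\lambda\mathcal D),\qquad\lambda\le R^2.\tag{4.8}$$
*The integral in (4.8) tends to $-2$ along any sequence $(\lambda,t)$ with $\lambda\mathcal D(t)\to0$ and $q(\lambda,t)\to1$.*

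*Proof.* The density $n$ is smooth and positive. Using $E=y\ln y-y+q-2q\omega+\omega^2$ and integrating by parts, we find
$$\mathcal F'=-\int_0^{R^2}\Big(\frac{q_t^2}{4y}+\frac{h(h-g)}{8\tau}\Big)\mathrm ds+(q_t\ln y)(R^2,t).$$
The last term vanishes for a measure solution. For an entire solution it is bounded, because $y\ge0$ and (2.8) give $|q_t|\le C\sqrt y$ at $s=R^2$. As $y\le C$, (4.6) follows.

Next, $\beta$ and $\xi$ vanish at $s=0$, with $\beta_s=h$ and $4\xi_s=q_t+y\beta/s$. The Hardy and Cauchy–Schwarz inequalities give (4.7).

Since $E$ is bounded, the range $s\ge c/\mathcal D$ contributes at most the right-hand side of (4.8). We may thus assume that $\lambda\mathcal D$ is small, and only $y\ln y$ needs attention. On $\{y\le|\xi|^{1/2}\}$, (4.7) gives
$$\int y(1+|\ln y|)\,\frac{\mathrm ds}s\le C\int_0^\lambda|\xi|^{1/4}\,\frac{\mathrm ds}s\le C(\lambda\mathcal D)^{1/8}.$$
On the complement, $|qP/y-1|\le|\xi|^{1/2}$, so $q<1$ and the contribution is $\int\ln(qP)\,\mathrm dq+O((\lambda\mathcal D)^{1/4})$. Both assertions follow, since $\int_0^1\ln(q(1-q))\,\mathrm dq=-2$. ∎

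### 4.3. Atoms of at least half the critical mass

**Lemma 4.5.** *There are $A>0$ and a smooth vector field $\mathbf b(x)$, vanishing near $0$, with the following property. Assume that, for some $\vartheta\in(0,R^2]$, we have $m\ge1/2$ on $[t-\vartheta,t]$ and $q(\vartheta,t-\vartheta)\ge1$. Then $\phi=-e^{-2Aq}$ satisfies, at time $t$,*
$$\partial_t\phi\ge\Delta\phi+\mathbf b\cdot\nabla\phi\qquad\text{in }\Omega\setminus\{0\}.\tag{4.9}$$

Bounded solutions to (4.9) obey the comparison principle with no condition at the origin. This is seen by adding a small multiple of $\ln(R/|x|)+Ct$.

*Proof. Step 1: slow variation.* Put $\tilde q:=q-1/2$, which is non-negative on $[t-\vartheta,t]$. By (4.2) and (4.4), for a suitable $A_1$ the function $1-e^{-2A_1\tilde q}$ is a supersolution of $f_t=4sf_{ss}+\frac72f_s$ for $s\le\delta$. For $\lambda\le\min\{\delta,\vartheta/8\}$, the function $(s/\lambda)^{1/4}-(t-t')/(8\lambda)$ of $(s,t')$ is a subsolution on $(0,\lambda)\times(t-8\lambda,t)$. Hence
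$$\tilde q(s,t)\ge c(s/\lambda)^{1/4}\min_{[t-8\lambda,t]}\tilde q(\lambda,\cdot),\qquad s\le\lambda.$$
We combine this with Harnack's inequality and monotonicity in $s$. By (2.8), $\tilde q\ge1/4$ within distance $c\vartheta$ of $(\vartheta,t-\vartheta)$, so we first get
$$\tilde q(s,t)\ge c\min\{1,s/\vartheta\}^{1/4}.\tag{4.10}$$
For small $\zeta>0$ and $s\le T\le\vartheta/2$, the choice $\lambda=\zeta T/16$ also gives
$$\tilde q(T,t')\le C_\zeta(T/s)^{1/4}\tilde q(s,t),\qquad t-T\le t'\le t-\zeta T.$$

Let $\Theta(T):=\max_{[t-T,t]}\tilde q(T,\cdot)$. For $T\le\vartheta/4$, interior estimates give $|\tilde q_t(T,\cdot)|\le C\Theta(2T)/T$ on $[t-T,t]$. Therefore
$$\Theta(T)\le C_\zeta(T/s)^{1/4}\tilde q(s,t)+C\zeta\Theta(2T).$$
Take the supremum of $\Theta(T)/T^{1/4}$, use (4.10) for $T\ge\vartheta/4$, and fix $\zeta$ small. This yields
$$\Theta(T)\le C(T/s)^{1/4}\tilde q(s,t),\qquad s\le T\le\vartheta/2.\tag{4.11}$$

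*Step 2: there is $\varepsilon_1>0$ such that $\tilde q(s,t)\le\varepsilon_1$ implies $\omega(s,t)\ge1/2$.* Otherwise there are $(s_j,t_j,\vartheta_j)$ with $\varepsilon_j:=\tilde q(s_j,t_j)\to0$ and $\omega(s_j,t_j)<1/2$. By (4.10), $s_j/\vartheta_j\to0$ and $s_j^{1/4}\le C\varepsilon_j$. For $t\le0$, set
$$(\hat q_j,\hat\omega_j)(s,t):=\varepsilon_j^{-1}\big(q-\tfrac12,\omega-\tfrac12\big)(s_js,t_j+s_jt).$$
By (4.11), $0\le\hat q_j\le C(1+s+|t|)^{1/4}$ on sets which exhaust $(0,\infty)\times(-\infty,0]$.

The function $z+2\ln|x|$ has gradient $-4[\omega-1/2]$ and solves the heat equation with source $n-4\pi\delta_0-g$. A cutoff of fixed size in space and time adds only terms of size $O(\ln(2R^2/s))$ to the source. For $T\ge s_j$ and times in $[t_j-T,t_j]$, the variation of the source in $\overline B_{\sqrt T}$ is at most $C\varepsilon_j(T/s_j)^{1/4}$. This follows from (4.11) if $T\le\vartheta_j/2$, and from (4.10) otherwise. Lemma A.1 gives, for $N\ge1$ and large $j$,
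$$\int_{s/4}^s\hat\omega_j^4\,\mathrm ds'\le CN^2s,\qquad s,|t|\le N^2.$$
Thus $[\hat\omega_j]$ is locally uniformly integrable, and its $L_1$-norm on $B_N\times(-N^2,0)$ is at most $CN^{7/2}$.

By parabolic regularity, a subsequence converges locally uniformly to some $(\hat q,\hat\omega)$. The function $\hat q$ solves $\hat q_t=4s\hat q_{ss}+4\hat q_s$, which is the planar heat equation. It is locally bounded, so the origin is removable. Its growth is sublinear in $|x|+|t|^{1/2}$, so $\hat q\equiv\hat q(1,0)=1$. Since $as_j/\varepsilon_j\to0$, property (L) applies to $[\hat\omega-1]$. Hence $\hat\omega\equiv1$, which contradicts $\hat\omega_j(1,0)<0$.

*Step 3.* Where $\tilde q>\varepsilon_1$, use (4.2) with $\eta=\varepsilon_1$. Together with Step 2, this gives $\omega\ge1/2-Ay$ for all small $s$. Elsewhere $\omega$ is bounded, and (4.4) gives (4.9). ∎

### 4.4. No smooth solution emerges from a critical atom

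**Lemma 4.6.** *If $m(t_0)\ge1$ and $q(R^2,t_0)>1$, then $m$ cannot vanish on an interval $(t_0,t_1)$.*

*Proof.* Assume the contrary, and shift time so that $t_0=0$. Put $\mu:=m(0)$. By the strong maximum principle, $y(\cdot,0)$ is either positive or identically zero. In both cases, $q(s,0)>1$ for $s>0$. By (4.2) and (4.3),
$$(y,\beta,\xi,E)(s,0)\to\big(0,\,0,\,\mu(\mu-1),\,-\mu(\mu-1)\big)\quad\text{as }s\to0.\tag{4.12}$$
By (2.8),
$$|(q,\xi,\beta)(s,t)-(q,\xi,\beta)(s,0)|+|E(s,t)-E(s,0)|^2\le Ct/s.\tag{4.13}$$

*Step 1: $\mu=1$ and*
$$\int_t^{2t}\mathcal D\to0\quad\text{as }t\to0.\tag{4.14}$$

Set $\mathcal H(t):=\int_t^{R^2}E(s,0)\,\mathrm ds/s$ and $\mathcal G:=\mathcal F-\mathcal H$. By (4.8) and (4.13), $|\mathcal G|\le C\ln(2+t\mathcal D)$.

Fix a small $t$, and consider $f(t'):=\mathcal F(t')-Ct'-\mathcal H(t)$ on $[t/2,2t]$, with $C$ from (4.6). It is non-increasing, and $f'\le-ct^{-1}e^{c|f|}$ wherever $|f|$ is large. A large positive value of $f(t)$ would force $f$ to blow up in $[t/2,t]$. A large negative value would force blowup in $[t,2t]$. Hence $\mathcal G$ is bounded near $0$.

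By (4.12), $\mathcal F(t)=(-\mu(\mu-1)+o(1))\ln(1/t)$. By (4.6), $\mathcal F$ is bounded below as $t\to0$. Thus $\mu=1$ and $E(s,0)\to0$.

We next note that $\mathcal G(t_j)\to-2$ whenever $t_j\mathcal D(t_j)\to0$. Indeed, choose $\lambda_j/t_j\to\infty$ so slowly that $\lambda_j\mathcal D(t_j)\to0$ and $\int_{t_j}^{\lambda_j}|E(s,0)|\,\mathrm ds/s\to0$. Then use Lemma 4.4 on $(0,\lambda_j)$ and (4.13) on $(\lambda_j,R^2)$.

Finally, choose $N=N(t)\to\infty$ so slowly that $Nt\to0$ and $\int_{t/N}^{Nt}|E(s,0)|\,\mathrm ds/s\to0$. For $t/N\le t'<t''\le Nt$, (4.6) gives
$$c\int_{t'}^{t''}\mathcal D\le\mathcal G(t')-\mathcal G(t'')+o(1).$$
In particular, $\int_{t/N}^{Nt}\mathcal D\le C$. So there are $t'\in[t/N,t]$ and $t''\in[2t,Nt]$ with $t'\mathcal D(t')+t''\mathcal D(t'')\le C/\ln N$. For these times the right-hand side tends to zero, which proves (4.14).

*Step 2: the profile.* We claim that $|\xi|+|\beta|\to0$ as $(s,t)\to(0,0)$ with $t>0$. If $t/s\to0$, this follows from (4.12) and (4.13). If $s/t$ stays bounded, fix $\eta>0$. By (4.14), there are $t'\in[t,t+\eta s]$ with $s\mathcal D(t')\to0$. Then (4.7) and (2.8) give $(|\xi|+|\beta|)(s,t)\le C\eta+o(1)$, and the claim follows.

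For small $t>0$, define $\ell(t)<S(t)$ by $q(\ell,t)=1/2$ and $q(S,t)=1$. Both tend to zero with $t$. Given $t_j\to0$, rescale around $t_j$ by $\ell(t_j)$, and let $t_-\in[-\infty,0]$ be a limit of $-t_j/\ell(t_j)$. The limit solution has $\xi=\beta=0$ for $t>t_-$. By (4.1), it equals $q=\omega=s/(1+s)$ there. Since the original solution has $q(\cdot,0)\ge1$, we must have $t_-=-\infty$.

Lemma 4.3 then shows that the rescaled $n$ and $\nabla z$ converge smoothly across the origin. Consequently, given $\varepsilon>0$, there is $s_0>0$ such that, for all small $t>0$,
$$
\begin{gathered}
|\xi|+|\beta|\le\varepsilon\min\{q,1\}\quad\text{on }(0,s_0],\\
c\le\ell q/s\le C,\qquad|z-z(\ell,t)|\le C\quad\text{on }(0,\ell].
\end{gathered}\tag{4.15}
$$
We fix $\varepsilon$ small, depending only on $\tau$.

*Step 3: a weighted moment.* Set
$$p:=1+2\tau,\qquad\kappa:=p\tau,\qquad\nu:=4\tau^2=2\kappa+1-p.$$
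On $(0,S)$, define
$$\varphi:=e^{-\kappa z}P^{p-1}\Big(\frac qs\Big)^\nu,\qquad Y:=\frac{sP\varphi}q,$$
and let
$$\mathcal I:=\int_0^S\varphi P\,\mathrm ds,\qquad\mathcal J:=\int_0^S\varphi\Big(P+\frac{\nu\xi}q\Big)\mathrm ds .$$
The weight $\varphi$ is constant on steady states. Indeed, direct differentiation gives
$$\frac{s\varphi_s}\varphi=-(p-1)\frac\xi P+\nu\frac\xi q-\frac{\kappa\beta}4,\qquad Y_s=-p\frac{\varphi\xi}q+\frac{\varphi P}q\Big((\nu-1)\frac\xi q-\frac{\kappa\beta}4\Big).\tag{4.16}$$
We claim that
$$\sup Y\le C\mathcal I,\qquad\mathcal I/2\le\mathcal J\le C\mathcal I,\qquad\varphi P\le CP^p,\qquad\mathcal I\le Ct.\tag{4.17}$$

For the first bound, let $s\ge\ell$. Since $P$ decreases, $y\le2q$ and $|sz_s|\le C$, we have $\varphi P\ge c(\varphi P)(s)$ on $[s/2,s]$. Hence $Y(s)\le C\mathcal I$. For $s\le\ell$, (4.15) gives $\varphi(s)\le C\varphi(\ell)$ and $Y(s)\le CY(\ell)$.

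For the second, integrate the formula for $Y_s$ over $(\ell,S)$, and use $|\xi|/q\le2\varepsilon P$ on $(0,\ell)$. This gives
$$\mathcal J=(1+O(\varepsilon))\,\mathcal I+\nu Y(\ell)/p.$$

For the third, write $Y=(sP/q)^pe^{-\kappa X}$ with $X:=z+2\ln(s/\min\{q,1\})$. We have $sX_s=\beta/4-2\xi/q$ where $q<1$, and $sX_s\le\beta/4$ where $q>1$. Thus $sX_s\le2\varepsilon$ on $(0,s_0]$, and $e^{-\kappa X}\le Cs^{-2\kappa\varepsilon}\le Cs^{1-p}$. This proves $\varphi P\le CP^p$ on $[\ell,S)$, and hence also on $(0,\ell)$.

The last bound follows, because $P\le\min\{1,Ct/s\}$ by (4.13).

*Step 4: the derivative of $\mathcal J$.* We have
$$\mathcal J=\int_0^Se^{-\kappa z}\big[(1-\nu)s^{-\nu}P^pq^\nu+\nu s^{1-\nu}P^{p-1}q^{\nu-1}q_s\big]\mathrm ds.$$
Differentiate in time, use $\partial_t(P^{p-1}q^{\nu-1}q_s)=\partial_s(P^{p-1}q^{\nu-1}q_t)$, and integrate by parts. Here and below, all integrals converge and the boundary terms vanish, because $q/s$ is smooth and positive at $0$, $P$ has a simple zero at $S$, and $p>1$. The coefficient of $\varphi q_t$ is
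$$(1-\nu)\Big(\frac{\nu P}q-p\Big)-\frac\nu q(1-\nu+2\kappa\omega)=-p(1-\varrho),\qquad\varrho:=\frac{\tau\nu\beta}{4q}.$$
Also, $\kappa z_t=p(h-g)$. By (4.1), $q_t=F_s-Ph$ with $F:=4\xi+P\beta$. The two terms $\varphi Ph$ cancel, and we obtain
$$\frac{\mathcal J'}p=\int_0^S\Big\{\big(\varphi(1-\varrho)\big)_sF-\varphi h\Big(\varrho P+\frac{\nu\xi}q\Big)+\varphi g\Big(P+\frac{\nu\xi}q\Big)\Big\}\mathrm ds.$$

Let $\Xi:=|h|+|g|+(|\xi|+|\beta|)/s$. By (4.7), $\int\Xi^2\,\mathrm ds\le C\mathcal D$. By (4.15), $|\varrho|\le1/2$ and $|\varrho_s|\le C\Xi/q$. Inserting (4.16), we find
$$\frac{\mathcal J'}p\le-2(p-1)\int_0^S\frac{\varphi\xi^2}{sP}\,\mathrm ds+C\int_0^S\frac\varphi q\big(|\xi|+P|\beta|\big)\Xi\,\mathrm ds+\int_0^S\varphi P|g|\,\mathrm ds.$$

Consider the middle integral. We always have $\varphi P|\beta|\Xi/q\le Y\Xi^2$. Where $q\le1/2$, we also have $\varphi|\xi|\Xi/q\le2Y\Xi^2$. Where $q\ge1/2$, Young's inequality gives
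$$C\frac{\varphi|\xi|\Xi}q\le(p-1)\frac{\varphi\xi^2}{sP}+C'Y\Xi^2.$$
In the last integral, split at $s=\mathcal I$ and use $\varphi P\le C$ and (4.1). This bounds it by $C\mathcal I\ln(1/\mathcal I)$. By (4.17),
$$\mathcal J'\le C\mathcal J\big(\mathcal D+\ln(1/\mathcal J)\big)$$
on some interval $(0,t_2]$. Gronwall's lemma for $\ln(1/\mathcal J)$ and (4.14) give, as $t\to0$,
$$\ln\frac1{\mathcal J(t)}\le C+C\int_t^{t_2}\mathcal D=o\Big(\ln\frac1t\Big).$$
This contradicts $\mathcal J\le Ct$. ∎

### 4.5. Proof of Proposition 4.1

(a) The set $\{m=0\}=\{m<1/2\}$ is open, and Lemma 4.3 gives smoothness. Suppose that $m=0$ on $[t_0,t')$ and $m(t')<1$. Then $q(s_0,t)\le1-\eta$ for $t$ near $t'$ and suitable $s_0,\eta>0$. By (4.5) and (4.6), $\int_0^{s_0}q\,\mathrm ds/s$ stays bounded as $t\uparrow t'$. Fatou's lemma gives $m(t')=0$. The assertion follows by connectedness.

(b) Suppose that $m(t_1)<1$. By upper semicontinuity, we may take $t_0$ to be the last time before $t_1$ with $m\ge1$. By (a), either $m=0$ on $(t_0,t_1]$, or $m\ge1/2$ on some $[t_0,t_2]$ with $t_2>t_0$. Lemma 4.6 excludes the first case. In the second, Lemma 4.5 applies with $\vartheta=t-t_0$. The comparison principle then gives $q\ge1$ shortly after $t_0$, contrary to the choice of $t_0$. ∎

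## 5. Uniform estimates

**Proposition 5.1.** *The measure solutions obtained in Proposition 3.1 are admissible.*

### 5.1. Static producers

*Proof of Proposition 5.1 for $d_2=0$.* Let $\mathcal F_\gamma$ be the energy of Section 4.2, evaluated at $(q_\gamma,\omega_\gamma)$. An integration by parts shows that the integral in (2.3) equals
$$8\pi\big(\mathcal F_\gamma-q_\gamma(R^2)\,w_\gamma(R^2,t)\big)$$
plus a constant. The boundary value of $w_\gamma$ is bounded, by (2.6) and the bound on $\|w_\gamma\|_1$. Hence $\mathcal F_\gamma\le C$.

If $m(t)<1$, then (4.5) applies to $q_\gamma(\cdot,t)$ for large $\gamma$, with fixed $s_0$ and $\eta$. Fatou's lemma gives $\int_0^{s_0}q\,\mathrm ds/s<\infty$, so $m(t)=0$. ∎

### 5.2. Diffusing producers

We now assume $d_2>0$ and consider times $t\ge t_*$.

**Lemma 5.2.** *We have $|\omega_\gamma|\le C$. If $\lambda_j\to0$ and $\gamma_j\lambda_j\to\infty$, then the rescalings $(U,V,\omega_{\gamma_j},sU_s)(\lambda_js,t_j+\lambda_jt)$ subconverge locally uniformly to $(q,q,\omega,y)$, where $(q,\omega)$ is an entire solution. For each $\eta>0$, there is $\delta>0$ such that*
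$$s\le\delta,\quad\gamma s\ge1/\delta,\quad sU_s\le\delta\quad\Longrightarrow\quad|\omega_\gamma-U|\le\eta.\tag{5.1}$$

*Proof.* Rescaling by $\lambda$ replaces $(\gamma,a)$ by $(\lambda\gamma,\lambda a)$ in (2.5). We work on nested boxes away from $s=0$. Differentiate the first two equations $i$ times in $s$, and test with $\theta\zeta^2\partial_s^iU$ and $\zeta^2\partial_s^iV$, where $\zeta$ is a cutoff. The switching terms are dissipative, so the resulting estimates do not depend on the rate.

For $i=0$ and $i=1$, (2.6) and interpolation bound $U$ and $V$ in $L_\infty(W^1_2)\cap L_2(W^2_2)$. The third equation then bounds $\omega_\gamma$ in $W^{2,1}_2$, hence in $L_\infty(W^1_2)$ and in a Hölder space. These steps also hold up to $s=R^2$, using $U^o$ and $V^o$. Thus $|\omega_\gamma|\le C$.

Now $\omega_\gamma U_s$ is bounded in $L_2(W^1_2)$, and the case $i=2$ bounds $U$ and $V$ in $L_\infty(W^2_2)$. Consequently, $\partial_tq_\gamma$ and $(\partial_t+\lambda\gamma(1+\theta))(U-V)$ are bounded in $L_\infty(L_2)$. So $q_\gamma$ is equicontinuous and $U-V\to0$. Interpolation gives the stated convergence.

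The limit solves (2.7) with $a=0$, and it satisfies (2.8) as in Section 2. Finally, (5.1) follows by contradiction from Lemma 4.2. ∎

The first two equations in (2.5) form a cooperative system, for which we now build barriers. Fix $\eta\in(0,1/4]$. For $k\ne0$ and a positive function $\lambda(t)$, set
$$\overline V:=\Big(\frac s{\lambda(t)}\Big)^k,\qquad\overline U:=\overline V\Big(1+\frac{kA}{\gamma s}\Big),\qquad A:=\frac{4d_2}\theta-4\chi\eta\operatorname{sgn}k.\tag{5.2}$$
Using $d_1+d_2/\theta=\chi$, we compute
$$
\begin{aligned}
\mathcal N_1(\overline U,\overline V)&=\frac{k\overline V}s\Big[8\chi\big(\tfrac12-\omega_\gamma\big)-4\chi\eta\operatorname{sgn}k+O\Big(|k|+\frac1{\gamma s}\Big)\Big]-k\frac{\lambda'}\lambda\overline U,\\
\mathcal N_2(\overline U,\overline V)&=\frac{k\overline V}s\big[4\theta\chi\eta\operatorname{sgn}k+O(|k|)\big]-k\frac{\lambda'}\lambda\overline V.
\end{aligned}
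$$
Hence there are $\varepsilon_*\in(0,1)$ and $K\ge1/\delta$, depending on $\eta$, such that for $\gamma s\ge K$ and all small $|k|$,
$$\mathcal N_i(\overline U,\overline V)\ge2|k|\,\overline V\Big(\frac{\varepsilon_*}s-\frac{|\lambda'|}\lambda\Big).\tag{5.3}$$
For $i=2$ there is no further condition. For $i=1$, this holds at points where $(\tfrac12-\omega_\gamma)\operatorname{sgn}k\ge\eta$.

**Lemma 5.3.** *For $\eta\in(0,1/4)$, there are $k,C,\delta>0$ with the following property. If $s_0\le\delta$ and $U(s_0,\cdot)\le1/2-2\eta$ on $[t_0,t_0+s_0]$, then*
$$(U+V)(s,t_0+s_0)\le C\Big(\frac{s+1/\gamma}{s_0}\Big)^k.$$

*Proof.* Put $\vartheta:=t-t_0$. It suffices to consider the region
$$2K/(\varepsilon_*\gamma)\le\vartheta\le s_0,\qquad0\le s\le\varepsilon_*\vartheta,$$
since the estimate is trivial otherwise. For $\gamma s\ge K$, we use the outer barrier (5.2) with $k>0$ and $\lambda=\vartheta$.

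For $\gamma s\le2K$, we use $(\gamma\vartheta)^{-k}\psi(\gamma s)$ in both components, where
$$\psi(x):=\tfrac12+c_1\big(1-e^{-B\sqrt x}\big),\qquad\psi(3K/2)=1.$$
We have $2x\psi''=-(1+B\sqrt x)\psi'$, and $|\omega_\gamma|\le C\sqrt{\gamma s}$ by (2.4). So this inner pair is a strict supersolution if we choose first $B$ large and then $k$ small.

On $K\le\gamma s\le2K$, the outer barrier equals $(\gamma\vartheta)^{-k}(1+O(k))$. For small $k$, it is above the inner one at $\gamma s=K$ and below it at $\gamma s=2K$. We glue the two by taking their componentwise minimum. The result is at least $1/4$ on the initial and right boundaries, and it is positive at $s=0$. A fixed multiple of it thus exceeds $(U,V)$ on the parabolic boundary.

Consider a first contact. It cannot involve the inner barrier, or the second component of the outer one. At a contact of $U$ with the outer barrier, $sU_s\le CkU\le\delta$ for small $k$. Then (5.1) gives $\omega_\gamma\le1/2-\eta$, and (5.3) excludes this contact too. ∎

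*Proof of Proposition 5.1 for $d_2>0$.* If $m(t)<1/2$, choose $\eta$ and a small $s_0$ with $q(s_0,\cdot)<1/2-2\eta$ on $[t-s_0,t]$. Lemma 5.3 and Proposition 3.1 give $q(s,t)\le C(s/s_0)^k$. Hence $m(t)=0$. ∎

Lemma 5.3 is invariant under rescaling. The same argument therefore shows that the entire solutions obtained in Lemma 5.2 satisfy $m\notin(0,1/2)$.

## 6. Convergence: proof of Theorems 1.2 and 1.3

An admissible measure solution exists by Propositions 3.1 and 5.1. Consider any such solution. By Proposition 4.1(a) and classical uniqueness, it is the classical solution up to the first time at which $m\ne0$, and this time is $T_{bu}$.

Assume $T_{bu}<\infty$. Proposition 4.1(a) gives $m(T_{bu})\ge1$. The density is positive away from the origin for all $t>0$, by the strong maximum principle. So $q$ is strictly increasing in $s$, and $M/M_c>1$. By Proposition 4.1(b), $m\ge1$ on $[T_{bu},\infty)$. Hence (4.9) holds for $t>T_{bu}$.

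For $t'\ge T_{bu}$, compare $\phi$ with the solution to $\partial_tf=\Delta f+\mathbf b\cdot\nabla f$ in $\Omega\times(t',\infty)$ with the same initial and Dirichlet data. The strong maximum principle for $f$ gives $m(t)>m(t')$ for $t>t'$. Since $f$ converges exponentially to its constant boundary value, $M/M_c-m(t)\le Ce^{-ct}$.

Being increasing and upper semicontinuous, $m$ is right-continuous. Let $t'>T_{bu}$. By Lemma 4.2, $q(\lambda s,t'+\lambda t)\to m(t')$ as $\lambda\to0$, locally uniformly in $s>0$ and $t\le0$. Comparison on $B_{\sqrt\lambda}\times(t'-2\lambda,t')$ gives $m(t'-\lambda)\to m(t')$. So $m$ is continuous on $[T_{bu},\infty)$.

Uniqueness follows from Proposition B.1, and Theorem 1.2 is proved. All subsequential limits in Proposition 3.1 are admissible and thus coincide, which proves Theorem 1.3. ∎

## 7. Size of the aggregate: proof of Theorem 1.4

The upper bound is (2.4), and the lower bound follows from the mass estimate. Suppose that the mass estimate fails. Then there are $\gamma_j\ge j^2$ and $t_j\ge t_1$ with
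$$q_{\gamma_j}(\lambda_j,t_j)\le1,\qquad\lambda_j:=j/\gamma_j.\tag{7.1}$$

*Step 1: a shrinking barrier.* Fix $t_0\in(T_{bu},t_1)$ and $\varepsilon\in(0,1)$ with $1+3\varepsilon<m(t_0)$. By Proposition 3.1 and Theorem 1.3, we can choose $\vartheta_j\to0$ with $\vartheta_j^2\ge\lambda_j$ such that $U,V>1+3\varepsilon$ for $s\ge\vartheta_j^2$ and $t\in[t_0,t_1]$. The same inequality holds at $s=R^2$ for all $t\ge t_0$, since $(U-V)(R^2,t)$ decays like $e^{-\gamma(1+\theta)t}$. Set
$$\vartheta(t):=\min\big\{\vartheta_j,\max\{t_1-t,\sqrt{\lambda_j}\}\big\}.$$

Take (5.2) with $\eta=1/4$, $\lambda=\vartheta^2$, and a small negative exponent $-k$. On $\vartheta^2\le s\le\delta$, define
$$(\underline U,\underline V):=\big(1+2\varepsilon+C_1\vartheta^k\big)(1,1)-\varepsilon(\overline U,\overline V).$$
The right-hand side of (5.3) is positive for $s<\varepsilon_*\vartheta/2$. For larger $s$, it exceeds $-Ck\vartheta^{k-1}|\vartheta'|$. Thus, for large $C_1$, we have $\mathcal N_2(\underline U,\underline V)<0$ everywhere and $\mathcal N_1(\underline U,\underline V)<0$ wherever $\omega_\gamma\ge3/4$. At an interior contact of $U$ with $\underline U$, we have $U\ge1$ and $sU_s\le Ck\le\delta$. So $\omega_\gamma\ge3/4$ there, by (5.1).

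On $[\delta/2,R^2]$, use in both components the function
$$1+2\varepsilon+\varepsilon e^{-BR^2}\big(e^{Bs}-e^{3B\delta/4}\big),$$
which is a strict subsolution for large $B$. For large $j$, it is below $(\underline U,\underline V)$ at $s=\delta/2$ and above it at $s=\delta$. We glue the two by taking their maximum.

The glued barrier is at most $1+3\varepsilon$, so it lies strictly below $(U,V)$ on $[t_0,t_1-\vartheta_j]$. By (7.1), a first contact occurs later. By the above, it lies on the left boundary $s=\vartheta^2$. We rescale around this point by $\vartheta^2$. Lemma 5.2 yields an entire solution with $m\notin(0,1/2)$ and
$$q(1,0)=1+\varepsilon,\qquad q(s,t)\ge1+2\varepsilon-\varepsilon s^{-k}\quad(s\ge1,\ t\le0).\tag{7.2}$$

*Step 2: no such solution exists.* We apply Section 4 with $R^2=2$. Suppose that $m\ge1/2$ on $(-\infty,t']$ for some $t'\le0$. Then (4.9) holds on this half-line. Comparison from initial times tending to $-\infty$ gives
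$$m(t')\ge1+2\varepsilon-2^{-k}\varepsilon>1+\varepsilon.\tag{7.3}$$
For $t'=0$, this contradicts (7.2). So $m(t'')=0$ for some $t''\le0$, and Proposition 4.1(b) gives $m<1$ on $(-\infty,t'']$. By (7.3), $m$ has zeros tending to $-\infty$. Proposition 4.1(a) then gives $m=0$ on $(-\infty,t'']$.

Now replace the solution by $(q,\omega)(Ns,Nt)$, which satisfies (2.8) with the same constants. At $s=1/N$ we have $\xi\ge q(q-1)\ge\varepsilon$. By (4.7), $\mathcal D\ge cN\varepsilon^2$ on a half-line of times. For large $N$, (4.6) and (4.8) give
$$\mathcal F'\le-c\mathcal D\le-c'e^{c'|\mathcal F|}.$$
This cannot hold on an unbounded interval, because $\int_{\mathbb R}e^{-c'|f|}\,\mathrm df<\infty$. ∎

## Appendix A. A radial heat estimate

**Lemma A.1.** *Let $a\ge0$, and let $f$ solve $\tau\partial_tf-\Delta f+af=\sigma$ in $\Omega$ with Neumann conditions and zero initial data, where the $\sigma(t')$ are radial signed measures. Fix $r\le R$ and $t$. Assume that*
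$$|\sigma(t')|(\overline B_\rho)\le A(\rho/r)^{1/2}\qquad\text{whenever }\rho\ge r\text{ and }t-\rho^2\le t'\le t.$$
*Then $\|\nabla f(t)\|_{L_4(B_r\setminus B_{r/2})}\le CAr^{-1/2}$.*

*Proof.* The gradient of the Neumann heat kernel at time $T$ is at most $CT^{-3/2}e^{-|x-x'|^2/CT}$ [20]. We estimate the contribution of $\sigma(t-T)$ on the annulus.

For $T\ge r^2$, a dyadic decomposition bounds it pointwise by $CAT^{-5/4}r^{-1/2}$.

For $T\le r^2$, the part of $\sigma$ outside $B_{2r}$ contributes at most $CAr^{-3}$. The remaining part has $L_1$-norm at most $CAT^{-1/2}$. Averaging the Gaussian over circles shows that its $L_\infty$-norm on the annulus is at most $CA/(rT)$. Its $L_4$-norm is thus at most $CAT^{-7/8}r^{-3/4}$.

Integration in $T$ gives the result. ∎

## Appendix B. Uniqueness after blowup

**Proposition B.1.** *Let two measure solutions coincide on $[0,T]$ for some $T>0$. Assume that $m_1$ and $m_2$ are non-decreasing and at least $1$ on $[T,\infty)$. Then the solutions coincide for all times.*

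*Proof.* By continuity, it suffices to extend coincidence beyond a given $t_0\ge T$. Let $\mu:=m_1(t_0)=m_2(t_0)\ge1$. For $s\le s_0$ and $t\ge t_0$, we have $\mu\le q_i(s,t)\le q_i(s_0,t)$. The right-hand side is close to $\mu$ if first $s_0$ and then $t-t_0$ are small. Given $\eta>0$, it thus follows from (4.2), (4.3) and (2.8) that, on a short interval after $t_0$,
$$|\omega_1-\mu|+y_2+|s\partial_sy_2|\le\eta+C_\eta s,\qquad0<s\le R^2.\tag{B.1}$$

Set $Q:=q_1-q_2$ and $Z:=\frac18\int_0^s(w_1-w_2)\,\mathrm ds'$. Then $\omega_1-\omega_2=-4sZ_{ss}$. Subtracting the equations, and integrating the one for $w$ over discs, we get
$$Q_t=4sQ_{ss}+8\omega_1Q_s-32y_2Z_{ss},\qquad\tau Z_t=4sZ_{ss}-aZ+Q.$$
Both functions vanish at $t=t_0$ and at $s=R^2$. Near $s=0$, the functions $Q$ and $sQ_s$ are bounded, and $Z/s$ and $Z_s$ are $O(|\ln s|)$. So no boundary terms appear below. With norms in $L_2(0,R^2)$ and $N:=\|sQ_s\|$, Hardy's inequalities read $\|Q\|\le2N$ and $\|Z/s\|\le2\|Z_s\|$.

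Testing the first equation with $sQ$ gives
$$\frac12\frac{\mathrm d}{\mathrm dt}\int sQ^2+4N^2=8\int(\omega_1-1)sQQ_s+32\int Z_s(sy_2Q)_s.$$
Since $8(\mu-1)\int sQQ_s=-4(\mu-1)\|Q\|^2\le0$, (B.1) bounds the right-hand side by
$$C\eta\big(N^2+\|Z_s\|^2\big)+N^2+C_\eta'\int s(Q^2+Z_s^2).$$
Testing the second equation with $(1/s+B)Z$, for a constant $B>0$, gives
$$
\begin{aligned}
\frac\tau2\frac{\mathrm d}{\mathrm dt}\int\Big(\frac1s+B\Big)Z^2+4\int(1+Bs)Z_s^2&\le4N\|Z_s\|+2BN\|Z\|\\
&\le\tfrac52N^2+2\|Z_s\|^2+2B^2\|Z\|^2.
\end{aligned}
$$
Choose $\eta$ with $C\eta\le1/2$, and then $B\ge C_\eta'$. Adding the two inequalities yields
$$\frac{\mathrm d}{\mathrm dt}\int\Big[sQ^2+\tau\Big(\frac1s+B\Big)Z^2\Big]\mathrm ds\le C\int(sQ^2+Z^2)\,\mathrm ds.$$
By Gronwall's lemma, $Q=Z=0$. ∎
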